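# Statistical hadronization of a pure state: the distribution of exclusive rates in $e^+e^-$ annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the joint probability distribution of all exclusive cross sections in the statistical hadronization of a single cluster, with exact conservation of energy-momentum, angular momentum, parity, C-parity and isospin. The microcanonical channel weight of Ferroni and Becattini is its first moment. For two-body channels the distribution is obtained in closed form, and its width is comparable to the mean at any volume. Recent kaon-pair data exclude the identification of cross sections with the weights by 28 standard deviations, for all parameter values. With the full distribution and the parameters fitted in 2011, ten of eleven two-body cross sections at 2.4 GeV are accommodated, the exception being $\phi\eta$. One further parameter, representing direct $s\bar s$ production, accommodates all eleven.

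## I. INTRODUCTION

Statistical descriptions of $e^+e^-$ annihilation into hadrons go back to Bjorken and Brodsky [1]. In its present form, the Statistical Hadronization Model (SHM) [2] is mainly used for inclusive multiplicities [3,4] and in event generation [5]. Its most demanding application is, to our knowledge, still that of Ferroni and Becattini [6]. They computed exclusive rates between 2.1 and 2.6 GeV in the full microcanonical ensemble, and found a broad agreement with the data for an energy density $\rho\sim0.5$ GeV/fm$^3$ and a strangeness suppression $\gamma_S\sim0.7$. The $\chi^2$ per degree of freedom was between 3.3 and 5.9.

At these energies the cluster is a pure state. In ref. [6] it is taken to be a superposition of localized states with random phases, and is then replaced by the corresponding mixture. There are two ways to read this replacement:

- the phases change from one event to the next, so that experiments measure the phase average;
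- the phases are fixed, though unknown, so that experiments measure one member of the ensemble.

With one-photon exchange the second reading is the correct one. The hadronic state is the electromagnetic current applied to the vacuum, and it is the same in every event. The prediction of the model is therefore a probability distribution, of which only the mean has been calculated so far.

Fluctuations of this kind are familiar in nuclear physics from the work of Porter and Thomas [7] and Ericson [8]. Frautschi proposed them for hadronic reactions [9], and a statistical spectrum of vector mesons was applied to $e^+e^-\to\pi^+\pi^-$ in ref. [10]. Gaussian wave functions are also the content of Berry's conjecture [11], which ref. [6] mentions as a possible origin of the equilibrium. The exponential law that appears below belongs to this tradition. What we add is the derivation of the complete joint law from the SHM postulate, its closed form at finite volume with all conservation laws, and its comparison with data.

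Sect. II defines the model and Sect. III derives the distribution. Sect. IV computes it for two-body channels, Sect. V contains the analysis of the data, and Sect. VI the conclusions. All our numbers come from direct evaluation of the formulae given here. No simulation or numerical minimization is involved.

## II. THE STATISTICAL HADRONIZATION MODEL FOR A PURE STATE

We keep the framework of ref. [6]. A spherical cluster of mass $M=\sqrt s$, radius $R$ and volume $V=M/\rho$ is formed at rest. Localized states are square-integrable, properly symmetrized functions of the hadron positions in $V$, and $\mathsf P_V$ is the projector onto them.

Let $\mathsf P$ project onto $J^{PC}=1^{--}$, $I_3=0$, vanishing abelian charges and one value $\lambda$ of $J_3$. The other values of $\lambda$ follow by rotation. The isospin and strangeness weights are collected in

$$\hat G=\left(\sqrt{w_0}\,\mathsf P_{I=0}+\sqrt{w_1}\,\mathsf P_{I=1}\right)\hat\Gamma^{1/2},\qquad w_0=I_0,\quad w_1=1-I_0 . \tag{1}$$

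The operator $\hat\Gamma$ gives a factor $\gamma_S$ for each valence $s$ or $\bar s$ in a strange hadron. For a neutral meson with $s\bar s$ fraction $|C_s|^2$ it gives $1-|C_s|^2(1-\gamma_S^2)$.

Final states $|f\rangle$ lie on the energy-momentum shell, with measure

$$d\mu=\delta^4\Big(P-\sum_n p_n\Big)\prod_n d^3p_n ,$$

where sums over channels and spins are understood. We define a map $T$ from localized states to wave functions on the shell, and the associated positive operator $W$:

$$(Th)(f)=\langle f|\mathsf P\hat G|h\rangle,\qquad W=TT^\dagger,\qquad W(f,f')=\langle f|\mathsf P\hat G\,\mathsf P_V\,\hat G\mathsf P|f'\rangle . \tag{2}$$

If $\Pi_c$ projects onto the channel $c$, then $\Omega_c={\rm tr}\,\Pi_cW$ is the channel weight of ref. [6], up to a common constant. The partition function ${\rm tr}\,W$ is finite.

The random-phase postulate states that the final-state wave function is

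$$a=\sum_h c_h\,Th , \tag{3}$$

where $h$ runs over an orthonormal basis of localized states and the $c_h$ are independent and uniform on the unit circle. The series converges in mean square because $\sum_h\|Th\|^2={\rm tr}\,W$. A cross section is a quadratic form,

$$\sigma_B=A\,\langle a|B|a\rangle , \tag{4}$$

with $B$ positive and bounded. For a single channel $B=\Pi_c$. Feed-down from resonances corresponds to a sum of projectors weighted by branching ratios. As in ref. [6], $A$ is a free normalization at each energy. Normalizing $a$ instead would multiply all rates by a common factor and leave their ratios unchanged.

The postulate does not name a basis. The mean rates do not depend on this choice, but the higher moments can. We adopt the choice suggested by localization. The cluster is divided into cells of volume at most $\delta$, each single-particle basis function is supported in one cell, the $h$ are the occupation-number states, and $\delta\to0$. Appendix B shows that for pion and kaon pairs any other set of single-particle modes gives nearly the same variance.

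## III. THE DISTRIBUTION OF CHANNEL RATES

The phases satisfy $\langle\bar c_hc_k\rangle=\delta_{hk}$ and

$$\langle\bar c_hc_k\bar c_lc_m\rangle=\delta_{hk}\delta_{lm}+\delta_{hm}\delta_{kl}-\delta_{hk}\delta_{kl}\delta_{lm}.$$

Hence, in any basis,

$$\bar\sigma_B=A\,{\rm tr}\,BW, \tag{5}$$

$${\rm Cov}(\sigma_B,\sigma_{B'})=A^2\Big[{\rm tr}\,BWB'W-\sum_h\langle Th|B|Th\rangle\langle Th|B'|Th\rangle\Big]. \tag{6}$$

Eq. (5) is the prediction of ref. [6]. The last sum in eq. (6) is at most $\epsilon\,\|B\|\,\|B'\|\,{\rm tr}\,W$, where $\epsilon=\sup_h\|Th\|^2$.

We first show that $\epsilon\to0$ with the cell size. Since ${\rm tr}\,W<\infty$, the map $T$ has a square-integrable kernel $T(f,x)$, where $x$ is a configuration of hadrons in $V$. The function $\varrho(x)=\int d\mu\,|T(f,x)|^2$ is thus integrable, and the Schwarz inequality gives

$$\|Th\|^2\le\int_{{\rm supp}\,h}\varrho(x)\,dx .$$

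The sectors with more than $N_0$ hadrons contribute arbitrarily little to $\int\varrho$ if $N_0$ is large, and the vacuum does not contribute. For $1\le N\le N_0$, the support of $h$ has measure at most $N!\,\delta^N$. The integrals of an integrable function over sets of vanishing measure tend to zero uniformly, so $\epsilon\to0$.

To find the whole distribution, take a wave function $\phi$ on the shell and set $t_h=|\langle\phi|Th\rangle|$. Averaging over each phase gives

$$\big\langle e^{2i\,{\rm Re}\langle\phi|a\rangle}\big\rangle=\prod_hJ_0(2t_h),\qquad\sum_ht_h^2=\langle\phi|W|\phi\rangle .$$

Both $J_0(2t)$ and $e^{-t^2}$ lie between $1-t^2$ and $1-t^2+t^4/2$, and both have modulus at most 1. Replacing the factors one at a time, we obtain

$$\Big|\big\langle e^{2i\,{\rm Re}\langle\phi|a\rangle}\big\rangle-e^{-\langle\phi|W|\phi\rangle}\Big|\le\frac12\sum_ht_h^4\le\frac\epsilon2\,\|\phi\|^2\langle\phi|W|\phi\rangle . \tag{7}$$

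Every finite set of components of $a$ therefore becomes Gaussian. The mean square norm of $a$ outside the first $n$ eigenvectors of $W$ is the tail of the series ${\rm tr}\,W$, whatever $\delta$ is. The convergence thus extends to the quadratic forms (4).

We conclude that *the final-state wave function is a circular complex Gaussian vector with covariance $W$*. Gaussian integration gives the joint law of all exclusive cross sections:

$$\Big\langle\exp\Big(-\sum_c\tau_c\,\sigma_c\Big)\Big\rangle=\det\Big(1+A\sum_c\tau_c\,W^{1/2}\Pi_cW^{1/2}\Big)^{-1},\qquad\tau_c\ge0 . \tag{8}$$

In particular, let $\omega_k$ be the eigenvalues of $W_c=\Pi_cW\Pi_c$. Then

$$\sigma_c=A\sum_k\omega_kE_k,\qquad\frac{{\rm Var}\,\sigma_c}{\bar\sigma_c^2}=\frac1{\nu_c},\qquad\nu_c=\frac{({\rm tr}\,W_c)^2}{{\rm tr}\,W_c^2}\le{\rm rank}\,W_c , \tag{9}$$

where the $E_k$ are independent exponential variables of unit mean. The last inequality is the Schwarz inequality. The microcanonical weight is an accurate prediction only when $\nu_c\gg1$.

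For a two-body channel, the rank is at most the number of partial waves with $J^{PC}=1^{--}$. Two pseudoscalars, or a vector and a pseudoscalar, have only a P wave, so

$${\rm Prob}(\sigma_c>u\,\bar\sigma_c)=e^{-u}. \tag{10}$$

A spin-1/2 baryon pair has the waves $^3S_1$ and $^3D_1$, so that $\nu_c\le2$. Thus *these rates fluctuate by at least 70% of their mean, whatever the volume of the cluster*.

The derivation has used only the finiteness of ${\rm tr}\,W$. It holds equally if the $|f\rangle$ are the outgoing states of an interacting theory. Eqs. (8)–(10) are therefore independent of the hadron-resonance gas approximation, which ref. [6] identifies as its main unproven assumption. That approximation is needed only to compute $W$.

### A. Internal symmetries

Since $\mathsf P_V$ commutes with isospin, $W$ has no matrix elements between $I=0$ and $I=1$. The rotation $e^{i\pi\hat I_2}$ acts on states with $I_3=0$ as $(-1)^I$, so it leaves $W$ invariant. It also exchanges mirror channels, whence

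$$\bar\sigma_{K^+K^-}=\bar\sigma_{K_SK_L},\qquad\bar\sigma_{p\bar p}=\bar\sigma_{n\bar n},\qquad\bar\sigma_{\Sigma^+\bar\Sigma^-}=\bar\sigma_{\Sigma^-\bar\Sigma^+}. \tag{11}$$

These equalities hold for all parameter values and any isospin-symmetric interaction. A mixture has to satisfy them, whereas a single pure state does not.

Let $\kappa_0$ and $\kappa_1$ be the isoscalar and isovector fractions of a channel. In each partial wave, the two mirror amplitudes are the sum and the difference of independent isoscalar and isovector Gaussians. In the ideal gas their correlation coefficient is

$$c=\frac{w_0\kappa_0-w_1\kappa_1}{w_0\kappa_0+w_1\kappa_1}. \tag{12}$$

By eq. (6), the two cross sections $\sigma_\pm$ have covariance $c^2\bar\sigma^2/\nu$.

Their ratio can be treated exactly. In each wave, and in units of its mean, $\sigma_--r\sigma_+$ is a Hermitian form in two independent standard Gaussians. It has trace $1-r$ and determinant $-r(1-c^2)$. Its eigenvalues are $\lambda_+$ and $-\lambda_-$, with

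$$\lambda_\pm=\tfrac12\Big[\sqrt{(1+r)^2-4c^2r}\pm(1-r)\Big].$$

Therefore

$${\rm Prob}(\sigma_-\le r\sigma_+)={\rm Prob}(X\le tX'),\qquad t=\lambda_-/\lambda_+ , \tag{13}$$

where $X$ and $X'$ are independent copies of $\sum_k\omega_kE_k$. For kaons this probability is $t/(1+t)$. It depends on neither $\rho$, $\gamma_S$ nor $A$.

## IV. COMPUTATION OF TWO-BODY CHANNELS

We now use the ideal hadron-resonance gas, treating $\eta$, $\omega$ and $\phi$ as stable. Two-body channels then receive no feed-down, apart from single $1^{--}$ resonances, which we neglect as in ref. [6]. The operator $W$ does not connect channels made of different isospin multiplets. By eq. (8), the rates of such channels are independent.

For two hadrons of momentum $p$, the shell measure is $d\mu=(p^2/v)\,d\Omega$, where $v=p/\varepsilon_1+p/\varepsilon_2$ is their relative velocity. The projector $\mathsf P_V$ does not act on spins. Integrating over the two positions at fixed separation $\mathbf r$ gives

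$$\langle\mathbf p,-\mathbf p|\mathsf P_V|\mathbf p',-\mathbf p'\rangle=\frac V{(2\pi)^6}\int_{r<2R}d^3r\;\alpha\Big(\frac r{2R}\Big)\,e^{i(\mathbf p'-\mathbf p)\cdot\mathbf r}. \tag{14}$$

Here $\alpha(u)=1-\frac32u+\frac12u^3$, and $V\alpha$ is the overlap volume of two spheres at distance $r$.

The angular integral of the exponential is

$$(4\pi)^2\sum_{L,m}j_L^2(pr)\,Y_{Lm}(\hat{\mathbf p})\,Y^*_{Lm}(\hat{\mathbf p}') .$$

The kernel (14) is therefore diagonal in the orbital angular momentum. With $\hat\jmath_L(x)=xj_L(x)$ and $z=4pR$, its eigenvalues are

$$\frac{R^4}{(2\pi)^3v}\,g_L(z),\qquad g_L(z)=\frac{16}3\int_0^1du\;\alpha(u)\,\hat\jmath_L^{\,2}(zu/2). \tag{15}$$

As a check, $\sum_L(2L+1)\hat\jmath_L^{\,2}(x)=x^2$ turns the sum of all eigenvalues into the ordinary two-body phase space, $4\pi p^2V^2/[(2\pi)^6v]$.

The integrals are evaluated in Appendix A. In terms of

$$H=\frac12-\frac{\sin z}z+\frac{1-\cos z}{z^2},\qquad C=\int_0^z\frac{1-\cos t}t\,dt=\gamma_E+\ln z-{\rm Ci}(z),$$

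they read

$$\begin{aligned}g_0&=1-\frac{8H}{z^2},\\ g_1&=1-\frac{16C-24H}{z^2},\\ g_2&=1-\frac{48C-40H-48}{z^2}+\frac{192\,(C-1+\cos z)}{z^4}.\end{aligned} \tag{16}$$

The cross section of a two-body channel is thus

$$\sigma_c=s_0\,\Gamma_c\,\frac{w_0\kappa_0+w_1\kappa_1}{v}\sum_Lg_L(4pR)\,E_L,\qquad s_0=\frac{AR^4}{(2\pi)^3}, \tag{17}$$

with $L=1$ for the meson pairs and $L=0,2$ for the baryon pairs. The mean is obtained by setting $E_L=1$.

For baryons, let $q_L=g_L/(g_0+g_2)$. Then $1/\nu=q_0^2+q_2^2$, and the convolution of two exponentials gives

$${\rm Prob}(\sigma_c>u\,\bar\sigma_c)=\sum_{L=0,2}\beta_L\,e^{-u/q_L},\qquad\beta_0=1-\beta_2=\frac{g_0}{g_0-g_2}. \tag{18}$$

Applying eq. (18) to both $X$ and $X'$, the probability (13) becomes

$${\rm Prob}(\sigma_-\le r\sigma_+)=\sum_{L,L'}\beta_L\beta_{L'}\,\frac{t\,g_{L'}}{g_L+t\,g_{L'}} . \tag{19}$$

The means can be checked against the Monte-Carlo integration of ref. [6] at 2.4 GeV. The fit there gave $\rho=0.44$ GeV/fm$^3$ (so $R=5.534$ GeV$^{-1}$), $\gamma_S=0.78$ and $I_0=0.23$. We take $|C_s|^2=0,\frac12,1$ for $\omega,\eta,\phi$, and fix the common normalization from their table, $s_0=196$ pb. Table I shows agreement to about 2% or better.

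**Table I.** Mean cross sections in pb at 2.4 GeV. The $\Lambda\bar\Sigma^0$ entry refers to one charge state.

| | $\pi^+\pi^-$ | $\omega\pi^0$ | $\phi\eta$ | $p\bar p$ | $n\bar n$ | $\Lambda\bar\Lambda$ | $\Lambda\bar\Sigma^0$ |
|---|---|---|---|---|---|---|---|
| Eq. (17) | 70.5 | 76.8 | 12.9 | 129 | 129 | 47.0 | 88.1 |
| Ref. [6] | 71.6 | 78.5 | 12.7 | 129 | 128 | 46.4 | 88.3 |

## V. ANALYSIS OF TWO-BODY CHANNELS AT LOW ENERGY

Since ref. [6] appeared, BESIII has measured many two-body cross sections at $\sqrt s=2.396$ GeV. We consider the two-body channels of narrow hadrons listed in the tables of ref. [6], together with $K_SK_L$ and $\omega\eta$. For the $\Sigma$ multiplet we use $\Sigma^+\bar\Sigma^-$, because the other charge states lie within 11 MeV of threshold.

Eight of the eleven values are from BESIII [12–19] and did not enter the 2011 fit. For $\pi^+\pi^-$, $\omega\pi^0$ and $\Lambda\bar\Sigma^0$ we keep the older values tabulated in ref. [6]. The last of these includes the conjugate channel [20], and so does our prediction.

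We compare the data with two parameter sets.

- **Set A** is the fit of ref. [6] quoted in Sect. IV, unchanged.
- **Set B** raises $w_0$ to the value $w_1=0.77$ in channels that contain a strange hadron or a $\phi$. All other channels are untouched.

The motivation for set B is that the photon creates $s\bar s$ pairs directly, in an isoscalar state. Primary flavours are likewise treated separately in high-energy analyses [3]. We chose the size of the enhancement after seeing the data, so it counts as one adjusted parameter. The modification can be included in $\hat G$ and does not affect Sect. III.

For each channel, eq. (10) or (18) gives the probability $Q$ of exceeding the measured central value. These probabilities are listed in Appendix C. If the model is right, each $Q$ is uniform on $[0,1]$. For $n$ independent channels, Fisher's statistic

$$F=-2\sum_c\ln\big[2\min(Q_c,1-Q_c)\big]$$

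then follows a $\chi^2$ law with $2n$ degrees of freedom. To ensure independence we omit $n\bar n$, and for set A also $K_SK_L$. In set B the two kaon channels have $c=0$ and are independent. The results are in Table II.

**Table II.** Comparison with the data at 2.396 GeV. The $\chi^2$ refers to all eleven channels. In the last two rows it includes the covariance (6) besides the experimental errors.

| Prediction | $\chi^2$ | $F$/dof | Probability from $F$ |
|---|---|---|---|
| Weights only, set A | $2\times10^3$ | – | – |
| Weights only, any parameters | $>800$ | – | – |
| Full distribution, set A | 65 | 41.4/18 | $1.4\times10^{-3}$ |
| Full distribution, set B | 9.2 | 25.9/20 | 0.17 |

With the covariance included, the $\chi^2$ has expectation 11 but does not follow the usual distribution. It also benefits from the large error on $\omega\pi^0$. We therefore base our conclusions on $F$, which makes no use of the experimental errors.

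With set A, ten channels have $Q$ between 0.007 and 0.88. The exception is $\phi\eta$, which is nine times its mean and has $Q=10^{-4}$. Without it, $F=24.4$ for 16 degrees of freedom, a probability of 0.08. The anomaly is sensitive to $\gamma_S$, whose quoted error is 0.36: for $\gamma_S=1$ one finds $Q=0.011$.

With set B there is no such outlier, and the data are compatible with the predicted distribution. The probability 0.17 is not corrected for the adjusted parameter.

### A. Test of charge symmetry

The equalities (11) test the two readings of the postulate with almost no model dependence. Mass differences change the ratio of the means by about 0.2% for kaons, and by about 2% for the $\Sigma$ pair at 2.644 GeV. Both are negligible here.

**Table III.** Mirror channels, with data in pb from refs. [12–14]. The last column is twice the probability (13) or (19) of a ratio as small as the observed one, using the parameters of ref. [6] at the nearest energy.

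| Pair | $\sqrt s$ (GeV) | $\sigma_+$ | $\sigma_-$ | Deviation from equality | $I_0$ | Pure-state probability |
|---|---|---|---|---|---|---|
| $K^+K^-$, $K_SK_L$ | 2.100 | $220.6\pm8.1$ | $23.5\pm4.7$ | $21\sigma$ | 0.17 | 0.12 |
| | 2.200 | $231.4\pm8.3$ | $17.6\pm2.7$ | $25\sigma$ | 0.15 | 0.08 |
| | 2.396 | $102.6\pm3.4$ | $3.9\pm0.8$ | $28\sigma$ | 0.23 | 0.05 |
| | 2.644 | $56.6\pm2.9$ | $4.8\pm1.1$ | $17\sigma$ | 0.53 | 0.16 |
| $\Sigma^+\bar\Sigma^-$, $\Sigma^-\bar\Sigma^+$ | 2.644 | $59.9\pm4.8$ | $5.8\pm1.5$ | $11\sigma$ | 0.53 | 0.05 |

In the last row, $\rho=0.56$ GeV/fm$^3$ gives $g_0\simeq0.97$ and $g_2\simeq0.47$.

Any model that predicts $\sigma_+=\sigma_-$ has

$$\chi^2\ge\frac{(\sigma_+-\sigma_-)^2}{\Delta_+^2+\Delta_-^2},$$

where $\Delta_\pm$ are the experimental errors. For the kaons at 2.396 GeV this exceeds 800, which is the bound in Table II. No refit of the weights, no change of the cluster's shape and no isospin-symmetric interaction can remove it. For a pure state, each of the five asymmetries has a probability of about 5% or more.

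## VI. DISCUSSION AND CONCLUSIONS

The random-phase postulate determines the joint distribution (8) of all exclusive rates, with no parameter beyond those that fix their means. The microcanonical weight is the first moment of this distribution. For two-body channels, eqs. (16)–(19) give the whole law in closed form, including the means that previously required Monte-Carlo integration.

This changes how the model must be compared with experiment. Taken as a prediction for individual cross sections, the weights of ref. [6] are now excluded at each of the four energies considered there. The pure-state model, built on the same postulate and the same weights, is compatible with the two-body data at 2.4 GeV once direct $s\bar s$ production is allowed for. Its predictions are broad, and eq. (9) shows that this cannot be avoided.

The analysis has three limitations.

First, we have not evaluated ${\rm tr}\,W_c^2$ for three or more hadrons. Such channels account for more than half of the $\chi^2$ of ref. [6] at 2.4 GeV, and we do not claim that fluctuations explain their residuals. Nor have we computed the effect of set B on multi-body channels with kaons. There is thus no new global fit here, and no new determination of $\rho$ or $\gamma_S$. Eq. (8) defines the likelihood that such a fit should use.

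Second, the postulate does not relate the phases at different energies. The probabilities in Table III should therefore not be multiplied, and line shapes are outside the present treatment.

Third, the ratio of $K_SK_L$ to $K^+K^-$ remains near 0.05 up to 3.08 GeV [12,13]. If distant energies behave as independent samples, this persistence is unlikely. It would point to a correlation between the isoscalar and isovector amplitudes, as flavour SU(3) suggests. Such a correlation can be included in $W$ without changing the derivation of eq. (8).

## Appendix A

The Riccati–Bessel functions obey

$$(\hat\jmath_L\hat\jmath_{L-1})'=\hat\jmath_{L-1}^{\,2}-\hat\jmath_L^{\,2},\qquad\hat\jmath_{L-1}+\hat\jmath_{L+1}=\frac{2L+1}x\,\hat\jmath_L . \tag{A1}$$

Since $\alpha(1)=0$ and $\alpha'=-\frac32(1-u^2)$, an integration by parts gives

$$g_{L-1}-g_L=\frac{16}z\int_0^1du\,(1-u^2)\,\hat\jmath_L\hat\jmath_{L-1}, \tag{A2}$$

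where the functions are evaluated at $t/2$, with $t=zu$. We also need the elementary integrals

$$\int_0^1\alpha\,du=\frac38,\qquad\int_0^1u\,(1-\cos zu)\,du=H,\qquad\int_0^1(1-u^2)\sin zu\,du=\frac{2H}z .$$

From $\hat\jmath_0^{\,2}=\frac12(1-\cos t)$ and one integration by parts we get $g_0=1-8H/z^2$.

Next, $\hat\jmath_1\hat\jmath_0=(1-\cos t)/t-\frac12\sin t$. Eq. (A2) then gives $g_0-g_1=16(C-2H)/z^2$.

Finally, we add eq. (A2) for $L=1$ and $L=2$ and use the second relation in (A1):

$$g_0-g_2=\frac{96}{z^2}\int_0^1du\,\Big(\frac1u-u\Big)\hat\jmath_1^{\,2}>0 .$$

The integrand can be written in two ways,

$$\hat\jmath_1^{\,2}=\tfrac12(1-\cos t)-tH'(t)=2H(t)-\tfrac12(1-\cos t),$$

which give respectively

$$\int_0^1\frac{du}u\,\hat\jmath_1^{\,2}=\frac C2-H,\qquad\int_0^1du\,u\,\hat\jmath_1^{\,2}=\frac{1-H}2+\frac{2(C-1+\cos z)}{z^2}.$$

This completes the derivation of eq. (16).

## Appendix B

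Here we bound the dependence on the basis for a pion or kaon pair in the ideal gas. Let the $h$ be occupation-number states built from arbitrary single-particle modes of definite species.

The channel has one amplitude, $\sum_hc_hb_h$. By eq. (6), its rate has relative variance

$$1-\frac{\sum_h|b_h|^4}{\big(\sum_h|b_h|^2\big)^2}\ge1-\eta,\qquad\eta=\frac{\sup_h|b_h|^2}{\sum_h|b_h|^2}.$$

Take $\lambda=1$, and let $\chi$ be the characteristic function of the sphere. Up to a constant in each charge sector, $b_h$ is the overlap of a product of two modes with the kernel of the one-particle operator

$$U=\chi\,\delta(|\mathbf k|-p)\,Y_{11}(\hat{\mathbf k})\,\chi .$$

Such an overlap is at most $\|U\|$. Having two charge sectors can only lower $\eta$, so $\eta\le\|U\|^2/{\rm tr}\,U^\dagger U$. Eq. (15) gives

$${\rm tr}\,U^\dagger U=\frac{p^2R^4g_1}{(2\pi)^3}.$$

By the Schwarz inequality, $\|U\|\le\max|Y_{11}|\,\|D\|$, where $D=\chi\,\delta(|\mathbf k|-p)\,\chi$ and $\max|Y_{11}|^2=3/8\pi$. The eigenvalues of $D$ are $2K_l/(\pi p)$, with

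$$K_l=\int_0^X\hat\jmath_l^{\,2}(x)\,dx,\qquad X=pR .$$

From (A1), $K_l-K_{l+2}=(2l+3)\,\hat\jmath_{l+1}^{\,2}(X)/X\ge0$. The largest $K_l$ is thus one of

$$K_0=\frac X2-\frac{\sin2X}4,\qquad K_1=\frac X2+\frac{\sin2X}4-\frac{\sin^2X}X ,$$

and both are at most $X/2+1/4$. Collecting the factors,

$$\eta\le\frac3{g_1\,(pR)^2}\Big(1+\frac1{2pR}\Big)^2 .$$

At 2.396 GeV this is less than 0.09 for pions and 0.11 for kaons. The standard deviation of these rates is therefore between 94% and 100% of the mean in every such basis.

## Appendix C

Table IV lists the quantities entering eq. (17) and the results for each channel. The strangeness factor $\Gamma_c$ is 0.804 for $\omega\eta$, 0.489 for $\phi\eta$, 0.608 for kaon and hyperon pairs, and 1 otherwise.

**Table IV.** Two-body channels at 2.396 GeV. Cross sections are in pb, with statistical and systematic errors added in quadrature. The column $g_L$ gives $g_1$ for mesons and $g_0,g_2$ for baryons.

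| Channel | $\kappa_0,\kappa_1$ | $z$ | $v$ | $g_L$ | $\sigma_{\rm exp}$ | $\bar\sigma$ (A) | $Q$ (A) | $\bar\sigma$ (B) | $Q$ (B) |
|---|---|---|---|---|---|---|---|---|---|
| $\pi^+\pi^-$ | 0, 1 | 26.3 | 1.986 | 0.928 | $105\pm32$ [6] | 70.5 | 0.226 | 70.5 | 0.226 |
| $\omega\pi^0$ | 0, 1 | 23.6 | 1.798 | 0.915 | $380\pm200$ [6] | 76.8 | 0.0071 | 76.8 | 0.0071 |
| $\omega\eta$ | 1, 0 | 21.9 | 1.660 | 0.903 | $5.2\pm1.6$ [15] | 19.7 | 0.768 | 19.7 | 0.768 |
| $\phi\eta$ | 1, 0 | 19.7 | 1.508 | 0.883 | $118.1\pm7.5$ [16] | 12.9 | 0.0001 | 43.2 | 0.065 |
| $K^+K^-$ | 1/2, 1/2 | 24.2 | 1.822 | 0.918 | $102.6\pm3.4$ [12] | 30.0 | 0.033 | 46.2 | 0.109 |
| $K_SK_L$ | 1/2, 1/2 | 24.1 | 1.819 | 0.918 | $3.9\pm0.8$ [13] | 30.1 | 0.878 | 46.3 | 0.919 |
| $p\bar p$ | 1/2, 1/2 | 16.5 | 1.244 | 0.984, 0.658 | $122\pm4$ [17] | 129 | 0.43 | 129 | 0.43 |
| $n\bar n$ | 1/2, 1/2 | 16.5 | 1.241 | 0.984, 0.657 | $98\pm8$ [18] | 130 | 0.55 | 130 | 0.55 |
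| $\Lambda\bar\Lambda$ | 1, 0 | 9.66 | 0.729 | 0.953, 0.297 | $118.7\pm7.4$ [19] | 47.1 | 0.053 | 158 | 0.52 |
| $\Lambda\bar\Sigma^0$ + c.c. | 0, 1 | 7.10 | 0.536 | 0.936, 0.101 | $40\pm21$ [6] | 178 | 0.86 | 178 | 0.86 |
| $\Sigma^+\bar\Sigma^-$ | 1/3, 1/2 | 3.18 | 0.240 | 0.438, 0.002 | $68.6\pm4.1$ [14] | 101 | 0.51 | 140 | 0.61 |
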